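# A solar sub-MeV gamma-ray line with flux fixed by the endothermic interpretation of the LZ recoil candidate

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the high-energy LUX-ZEPLIN (LZ) recoil candidate is due to endothermic dark matter, radiative decay of the heavier state gives a gamma-ray line at the mass splitting $\delta$. The Galactic line proposed so far has its energy tied to the LZ event, but its flux depends on unrelated dark matter self-interactions and on the inner halo. We show that the same model predicts a second line source, the Sun, whose flux is tied to the LZ event rate. Dark matter upscatters on iron in the solar core and decays above the photosphere. We derive a lower bound on this flux that requires no self-interaction, no annihilation and no knowledge of the Galactic center. For a mass of 1 TeV and a lifetime of $10^4$ s, the bound is about $3\times10^{-6}$ cm$^{-2}$ s$^{-1}$ at the best-fit $\delta=353$ keV and $2\times10^{-5}$ cm$^{-2}$ s$^{-1}$ at 370 keV. These fluxes are comparable to or above the line-sensitivity requirements of the Compton Spectrometer and Imager (COSI). The solar line needs a lifetime between a few $10^3$ s and a few $10^5$ s, and it persists for heavy mediators, for which the Galactic line disappears.

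## I. Introduction

LZ has reported one nuclear-recoil candidate at $248\pm23\,({\rm stat})\pm23\,({\rm sys})$ keV in an exposure of 2.84 tonne yr [1]. One event is not a discovery, but a large recoil with no low-energy excess is characteristic of endothermic scattering [2–4]. In this process a dark matter (DM) state $\chi_1$ converts into a state $\chi_2$ that is heavier by $\delta$. Exothermic and boosted DM have also been proposed [5].

Dutra, Neto and Siqueira [6] pointed out that the decay $\chi_2\to\chi_1\gamma$ gives a line at $E_\gamma\simeq\delta$, in the band of COSI [7]. They regenerate $\chi_2$ through $\chi_1\chi_1\to\chi_2\chi_2$ near the Galactic center (GC), as in Ref. [8], and find a detectable flux for 1 TeV DM with a 1 GeV mediator. A sub-MeV continuum from an exothermic model was studied in Ref. [9].

The Galactic flux does not involve the coupling of DM to nuclei, so the LZ rate does not predict it. It depends on the dark gauge coupling, the mediator mass, and the density and velocities in the inner Galaxy. Ref. [6] finds that it can fall below the COSI projection already for a 3 GeV mediator.

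In this work we remove these dependences by producing $\chi_2$ through the process that LZ would have observed. DM falling into the solar core is fast enough to upscatter on iron. If $\chi_2$ lives longer than the solar crossing time, it usually decays outside the Sun. *The LZ rate then fixes the flux of the line as well as its energy.*

Upscattering on nuclei followed by radiative decay is the luminous DM mechanism of Feldstein, Graham and Rajendran [10], later developed for underground detectors [11]. Ref. [10] mentions the Sun as a target, but its keV line is lost in the solar X-ray emission. Inelastic solar capture [12] has been applied to the LZ event through annihilation neutrinos [13, 14], including the evolution of the captured orbits [14, 15]. The Sun has also been studied as a source of light excited DM [16] and of long-lived particles decaying to photons [17]. To our knowledge, the solar line considered here has not been calculated before.

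Our main results are the flux bound in Eqs. (13) and (14) and its evaluation in Table I. Section II defines the model, and Sec. III normalizes it to the LZ candidate. Section IV derives the solar signal. We discuss the results in Sec. V and conclude in Sec. VI. All our numbers follow from closed forms and the short quadratures in the appendices.

**Table I.** Solar line flux for one expected LZ event and lifetime $\tau=10^4$ s. The xenon integrals $I_m$ and $I_s$ are in units of $10^{-9}$ keV s km$^{-1}$, and the solar integral $I_\odot$ is in units of $10^{-3}$ keV s km$^{-1}$. The photon yield $Y$ and the flux $\Phi_\odot$ are lower bounds, evaluated with the approximations of Appendices A and B.

| $m_1$ [TeV] | $\delta$ [keV] | $\Delta$TS | $I_m$ | $I_s$ | $\sigma_p$ [$10^{-40}$ cm$^2$] | $I_\odot$ | $Y$ | $\Phi_\odot$ [$10^{-6}$ cm$^{-2}$ s$^{-1}$] |
|---|---|---|---|---|---|---|---|---|
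| 1 | 340 | 0.2 | 60 | 18 | 0.44 | 24.2 | 1.10 | 0.9 |
| 1 | 353 | 0 | 11.4 | 8.1 | 1.8 | 18.8 | 1.08 | 2.8 |
| 1 | 360 | 0.3 | 3.2 | 4.6 | 4.5 | 16.4 | 1.06 | 6.0 |
| 1 | 365 | 0.9 | 0.97 | 2.7 | 9.4 | 14.9 | 1.01 | 11 |
| 1 | 370 | 2.4 | 0.19 | 1.4 | 22 | 13.5 | 0.89 | 20 |
| 0.4 | 320 | −0.7 | 4.1 | 0 | 3.4 | 27.7 | 0.70 | 13 |

## II. Endothermic scattering and radiative decay

We use the pseudo-Dirac model of Refs. [4, 6], with masses $m_1$ and $m_1+\delta$ and interactions

$$
\mathcal L\supset i g_D A'_\mu\bar\chi_2\gamma^\mu\chi_1+\epsilon e A'_\mu J^\mu_{\rm EM}+\frac{i\mu_{12}}{2}\bar\chi_2\sigma^{\mu\nu}\chi_1F_{\mu\nu}. \tag{1}
$$

The dipole gives $\chi_2$ a lifetime $\tau=\pi/(\mu_{12}^2\delta^3)$. Ref. [6] considers $\tau=10^4$–$10^{12}$ s. It finds that at $\tau=10^8$ s the dipole contribution to scattering is suppressed by more than ten orders of magnitude. This contribution grows at most as $1/\tau$, so it remains negligible here.

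For a nucleus of mass $m_T$ and charge $Z_T$, and a DM speed $w$,

$$
\frac{d\sigma_T}{dE_R}=\frac{\sigma_pZ_T^2m_T}{2\mu_p^2w^2}F_T^2(q)\,D(q),\qquad D(q)=\left(1+\frac{q^2}{m_{A'}^2}\right)^{-2}. \tag{2}
$$

Here $q^2=2m_TE_R$, $F_T$ is the nuclear form factor, and $\sigma_p=16\pi\alpha\alpha_D\epsilon^2\mu_p^2/m_{A'}^4$ with $\alpha_D=g_D^2/4\pi$. We write $\mu_p$ and $\mu_T$ for the DM–proton and DM–nucleus reduced masses.

Upscattering requires $w>v_\delta=\sqrt{2\delta/\mu_T}$, and the recoil energy lies between

$$
E_\pm(w)=\frac{\mu_T^2}{2m_T}\left(w\pm\sqrt{w^2-v_\delta^2}\right)^2. \tag{3}
$$

For $m_1=1$ TeV and $\delta=353$ keV, the threshold is 763 km s$^{-1}$ on xenon and 1132 km s$^{-1}$ on iron. LZ therefore samples only the fastest halo particles. The escape speed at the solar center is 1385 km s$^{-1}$ [14], so every halo particle that reaches the inner core is above the iron threshold.

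We first set $D=1$ and return to finite mediator masses at the end of Sec. IV.

## III. Normalization to the LZ candidate

We adopt the halo of Ref. [6]. It has number density $n_1=(0.4\ {\rm GeV\,cm^{-3}})/m_1$ and a truncated Maxwellian velocity distribution with $v_0=238$, $v_{\rm esc}=544$ and $v_{\rm lab}=253.7$ km s$^{-1}$. Near the endpoint, the mean inverse speed is

$$
\eta=\frac{e^{-z^2}}{\sqrt\pi\,Nv_{\rm lab}}\int_0^{d}\left(e^{2zt-t^2}-1\right)dt,\qquad d=\frac{v_{\rm esc}+v_{\rm lab}-v_{\min}}{v_0}. \tag{4}
$$

Here $z=v_{\rm esc}/v_0$, $N={\rm erf}\,z-2ze^{-z^2}/\sqrt\pi$ and $v_{\min}=q/2\mu_T+\delta/q$. For $d<0$, $\eta$ vanishes.

The expected number of events is

$$
N_{\rm LZ}=\varepsilon\,\mathcal E\,n_1\frac{\sigma_pZ_{\rm Xe}^2m_{\rm Xe}}{2\mu_p^2}(I_m+I_s),\qquad I_{m,s}=\int_{m,s}dE_R\,F_{\rm Xe}^2\,\eta. \tag{5}
$$

The exposure is $\mathcal E=4.11\times10^{35}$ nucleus s, and we take a flat efficiency $\varepsilon=0.96$. The main window ($m$) extends to 270 keV, and the empty sideband ($s$) covers 350–680 keV [3].

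Following Ref. [6], we profile over the coupling, which gives $N_{\rm LZ}=1$ and the cross sections in Table I. Normalizing to the main window alone would raise $\sigma_p$ by a factor $1+I_s/I_m$.

The profiled likelihood is proportional to $\int_m dE_R\,F_{\rm Xe}^2\eta\,G/(I_m+I_s)$, where $G$ is a Gaussian of width 32.5 keV centered at 248 keV. Table I lists $\Delta{\rm TS}=-2\Delta\ln\mathcal L$ relative to the best fit of Ref. [6]. All the 1 TeV points pass its illustrative criterion, ${\rm TS}<2.71$. The 400 GeV point fits slightly better because it predicts essentially no sideband events.

## IV. Solar gamma-ray line signal

We treat the Sun as static and spherical, with nuclei at rest. It is optically thin to upscattering: at the best fit, about $10^{-5}$ of the particles crossing it are excited. We keep $^{56}$Fe as the only upscattering target, but include downscattering on all nuclei. On the orbits considered, we neglect elastic scattering, DM–DM collisions and planetary perturbations.

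*Production.* A particle with asymptotic speed $u$ has speed $w^2=u^2+v_e^2(r)$ at radius $r$, where $v_e$ is the local escape speed. Including gravitational focusing, the rate per nucleus is $n_1\langle w^2\sigma(w)/u\rangle$ [18], where the brackets denote the halo average. The total rate of first collisions is therefore

$$
\Gamma_\odot=N_{\rm Fe}\,n_1\frac{\sigma_pZ_{\rm Fe}^2m_{\rm Fe}}{2\mu_p^2}I_\odot, \tag{6}
$$

with

$$
I_\odot=\int\frac{dM}{M_\odot}\left\langle\frac{W(w)}{u}\right\rangle,\qquad W(w)=\int_{E_-}^{E_+}dE_R\,F_{\rm Fe}^2 . \tag{7}
$$

A core iron mass fraction of $1.4\times10^{-3}$ [14] gives $N_{\rm Fe}=3.0\times10^{52}$. In $W$ we count only recoils with $q<q_c=190$ MeV, which can only lower the flux.

Two linear approximations put Eq. (7) in closed form. The first is Gould's fit to the solar potential [19],

$$
v_e^2\simeq v_c^2-b\,M/M_\odot ,
$$

with $v_c=1354$ km s$^{-1}$ and $b=1.20\times10^6$ km$^2$ s$^{-2}$. The second is $W\simeq W'(w^2-v_\delta^2)$, which Appendix A shows to be accurate to about 5% at the best fit. Defining $y_0=v_c^2-v_\delta^2$, we obtain

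$$
I_\odot\simeq\frac{W'}{2b}\left\langle\frac{(y_0+u^2)^2}{u}\right\rangle=\frac{W'}{2b}\left(y_0^2\langle u^{-1}\rangle+2y_0\langle u\rangle+\langle u^3\rangle\right). \tag{8}
$$

Only low moments of the speed distribution enter. At the best fit, $\Gamma_\odot\simeq7\times10^{21}$ s$^{-1}$.

*Escape.* A collision removes an energy $\Delta=\delta+E_R$ from the orbit. We label orbits by their binding energy $x$ in units of $m_1v_s^2/2$, where $v_s=618$ km s$^{-1}$ is the surface escape speed. After the first collision,

$$
x_1=\frac{2\Delta/m_1-u^2}{v_s^2}. \tag{9}
$$

The particle is bound if $x_1>0$.

The photon can be lost in two ways. First, $\chi_2$ can downscatter on a nucleus, at a rate $\nu(t)$. Second, the Sun can absorb the photon, with probability $h(t)$. Inside the Sun $h=1$. Outside, the emission is isotropic, so

$$
h=\tfrac12\left(1-\sqrt{1-R_\odot^2/r^2}\right).
$$

For one radial period $T$, or for one complete unbound trajectory, we define the hidden time $t_h=\int h\,dt$ and the quenching depth $\kappa=\int\nu\,dt$.

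Let $H=h/\tau+\nu$. The probability that $\chi_2$ survives to time $t$ is at most $e^{-t/\tau}$. On a bound orbit $H$ is periodic, so

$$
P_{\rm loss}\le\int_0^\infty He^{-t/\tau}dt=\frac{1}{1-e^{-T/\tau}}\int_0^THe^{-t/\tau}dt. \tag{10}
$$

An incident orbit crosses each radius once inward and once outward, with the same collision probability. Excited states are therefore produced equally often with either sign of the radial velocity. Reversing that sign replaces $H(t)$ by $H(T-t)$. Averaging Eq. (10) over the two signs gives

$$
\overline P_{\rm loss}\le\int_0^TH(t)\,\frac{\cosh[(T/2-t)/\tau]}{2\sinh(T/2\tau)}\,dt\le\frac12\coth\left(\frac{T}{2\tau}\right)\int_0^TH\,dt. \tag{11}
$$

On an unbound orbit, the two mirror particles together cover the trajectory once, and the same bound holds with $T=\infty$.

The probability of producing an escaping photon is thus at least $p$ below. Setting $h=0$ in the same argument shows that the probability of decaying before downscattering is at least $P$:

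$$
p=\left[1-\frac12\left(\frac{t_h}{\tau}+\kappa\right)\coth\frac{T}{2\tau}\right]_+,\qquad P=\left[1-\frac\kappa2\coth\frac{T}{2\tau}\right]_+, \tag{12}
$$

where $[a]_+=\max(a,0)$. These inequalities hold for every lifetime and every spherical solar model.

To evaluate them we use the Kepler period, $T=\pi(R_\odot/v_s)x^{-3/2}$. We also use the conservative values $t_h=3.9\times10^3$ s and $\kappa=\sigma_p/(10^{-38}\ {\rm cm^2})$ from Appendix B. Both $p$ and $P$ are then nonincreasing functions of $x$ alone.

*Re-excitation.* The decay changes the DM velocity by only $\delta/m_1\sim0.1$ km s$^{-1}$. A captured $\chi_2$ therefore leaves a $\chi_1$ on essentially the same orbit, which returns to the radius of the first collision once per period.

If its speed there exceeds $v_\delta$, the particle eventually upscatters again. The typical wait is $10^4$–$10^5$ periods, far less than the age of the Sun. In the steady state, each such capture produces a second $\chi_2$, with

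$$
x_2=x_1+\frac{2\Delta_2}{m_1v_s^2},
$$

where $\Delta_2$ is the second energy loss. This collision is also equally likely on the inward and outward legs, so Eq. (12) applies again.

Later collisions can only add photons. The number of escaping photons per first collision therefore obeys

$$
Y\ge\big\langle\,p(x_1)+\Theta\,P(x_1)\,p(x_2)\,\big\rangle_{\rm coll}. \tag{13}
$$

The average is over collisions. The factor $\Theta$ equals one if the first collision leaves the particle bound and above threshold, and zero otherwise.

*Flux.* We now divide Eq. (6) by Eq. (5). The local DM density and the common coupling factor cancel. For decays occurring well within $d_\odot=1$ AU, the direction-averaged flux is

$$
\boxed{\;\Phi_\odot=\frac{Y\,\Gamma_\odot}{4\pi d_\odot^2}=2.67\times10^{-12}\ {\rm cm^{-2}\,s^{-1}}\times N_{\rm LZ}\,Y\,\frac{I_\odot}{I_m+I_s}\;} \tag{14}
$$

The numerical constant is $N_{\rm Fe}Z_{\rm Fe}^2m_{\rm Fe}/(4\pi d_\odot^2\,\varepsilon\mathcal EZ_{\rm Xe}^2m_{\rm Xe})$. The couplings enter only through $\kappa$, which is itself fixed by $N_{\rm LZ}$.

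*Finite mediator mass.* For every point in Table I, Eq. (3) shows that all xenon recoils have $q\ge q_c$. All first collisions counted in the Sun have $q\le q_c$. Since $D(q)$ is decreasing, restoring it multiplies $N_{\rm LZ}$ by at most $D(q_c)$, and each contribution to $\Gamma_\odot$ by at least $D(q_c)$. It also shifts second collisions toward smaller energy losses, which increases $p(x_2)$.

The contact-limit bound therefore holds for any $m_{A'}$, provided $\kappa$ is multiplied by $1/D(q_{\max})$. Here $q_{\max}\le0.39$ GeV is the largest momentum transfer in xenon. For $m_{A'}\ge1$ GeV this factor is at most 1.33, and the entries of Table I change by less than 10%.

## V. Results and discussion

At $m_1=1$ TeV and $\delta=353$ keV, our result reads

$$
\Phi_\odot\simeq1.45\times10^{-6}\ {\rm cm^{-2}\,s^{-1}}\times Y\,\frac{\sigma_p}{10^{-40}\ {\rm cm^2}}. \tag{15}
$$

For the LZ cross section, Eq. (13) gives $Y\gtrsim0.47$, $1.08$ and $1.20$ at $\tau=3\times10^3$, $10^4$ and $10^5$ s. Between $10^4$ and $10^5$ s, re-excitation more than compensates for the losses.

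The photons omitted from Eq. (13) do not change the order of magnitude. A bound particle has $E_->90$ keV, so each further collision raises $x$ by more than 0.2. Orbits with $x>1$ never reach the surface. Without quenching, a captured particle therefore emits at most five visible photons. Since 47% of first collisions lead to capture, $Y\lesssim2.9$ in this limit.

*Detectability.* The COSI requirements for a $3\sigma$ detection of a narrow point-source line in two years are $1.2\times10^{-5}$ cm$^{-2}$ s$^{-1}$ at 511 keV and $3.0\times10^{-6}$ cm$^{-2}$ s$^{-1}$ at 1.2–1.8 MeV [7]. No requirement is tabulated near 350 keV, so we use these two as reference values.

At 1 TeV, our bound reaches the lower value near the best fit and the higher value just above 365 keV. The 400 GeV point also reaches the higher value. At that point the threshold for Galactic excitation, $\sqrt{8\delta/m_1}$, has risen from 504 to 758 km s$^{-1}$.

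The Doppler shifts are at most about 1 keV, so the line is unresolved. For $\tau=10^4$ s, the typical decay length subtends about $1.5^\circ$, compared with a resolution of $4.1^\circ$ at 511 keV. For longer lifetimes the unbound component spreads out, but orbits with $x>1/8$ stay within $2.1^\circ$ of the Sun. At the best fit these orbits alone give $Y\gtrsim0.46$ for $\tau=10^5$ s and $Y\gtrsim0.32$ for $\tau=3\times10^5$ s.

The motion of the Sun along the ecliptic distinguishes this source from celestial and instrumental lines, such as the 352 keV line of $^{214}$Pb. A full forecast requires the instrument background model. We have not recast archival solar observations.

*Comparison with the Galactic line.* Appendix C shows that, for $a=\alpha_Dm_1/m_{A'}<1$,

$$
\Phi_{\rm GC}\le\frac{3\alpha_D^2J\langle v_{\rm rel}\rangle}{2m_{A'}^4(1-a)^2}. \tag{16}
$$

We take the values of Ref. [6]: $m_1=1$ TeV, $\alpha_D=0.034$ and a J-factor $J=4\times10^{22}$ GeV$^2$ cm$^{-5}$. The ceiling is then $1.6\times10^{-6}$ cm$^{-2}$ s$^{-1}$ at $m_{A'}=50$ GeV and $2.4\times10^{-8}$ cm$^{-2}$ s$^{-1}$ at 100 GeV. The solar bound is the same at both masses. It also applies at 3 GeV, where Ref. [6] finds that the Galactic line may escape detection.

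The best fit requires $\epsilon\simeq6.5\times10^{-6}(m_{A'}/{\rm GeV})^2$, so the heaviest of these mediators call for another portal, such as baryon number. For equal proton and neutron couplings, $Z_T$ is replaced by the mass number, and the constant in Eq. (14) is multiplied by 0.79.

*Limitations.* Our solar rate is about 20% below a published numerical calculation (Appendix A). The LZ normalization is much less certain, because it rests on one event, on the xenon form factor near a diffraction minimum, and on the halo endpoint. Shifting the endpoint by 15 km s$^{-1}$ acts roughly like shifting $\delta$ by 14 keV. This is the size of the annual modulation, which we neglect as in Ref. [6].

These effects can change the entries of Table I by factors of a few. They do not affect the coefficient in Eq. (15). A measured solar flux would therefore constrain $n_1\sigma_p$ independently of the halo tail.

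The solar line is suppressed for $\tau\ll10^3$ s, when decays occur inside the Sun. It also fades for $\tau\gtrsim10^6$ s, when bound states are quenched and unbound ones decay far away. In particular, we claim no detectable signal at the reference lifetime $10^8$ s of Ref. [6]. Constraints from DM annihilation [13, 14] are model dependent and must be imposed separately.

## VI. Conclusions

We have shown that an endothermic interpretation of the LZ candidate, with an excited state that decays radiatively within hours to days, makes the Sun a source of a sub-MeV line. The recoil and the line arise from the same interaction of the same local DM population. The LZ rate therefore sets a lower bound on the line flux.

For the points considered, the bound ranges from about $10^{-6}$ to $2\times10^{-5}$ cm$^{-2}$ s$^{-1}$. It does not depend on DM self-interactions or on the inner Galaxy, and it survives in the heavy-mediator limit. The test requires only an analysis of COSI survey data in Sun-centered coordinates. Detecting the same line from the Sun and the GC would probe the nuclear coupling and the self-interaction separately.

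## Appendix A: Scattering integrals

We use the Helm form factor [20],

$$
F=\frac{3j_1(qr_n)}{qr_n}e^{-q^2s^2/2},\qquad r_n^2=c^2+\tfrac73\pi^2(0.52\ {\rm fm})^2-5s^2,
$$

with $s=0.9$ fm and $c=(1.23A^{1/3}-0.6)$ fm. Xenon is represented by $A=131.3$, with $m_T=122.3$ GeV and $r_n=5.84$ fm. For iron, $m_T=52.1$ GeV and $r_n=4.36$ fm.

*Xenon.* At $m_1=1$ TeV and $\delta=353$ keV, the factors in Eq. (5) are as follows.

| $E_R$ [keV] | 180 | 200 | 220 | 240 | 260 | 350 | 400 | 450 | 500 |
|---|---|---|---|---|---|---|---|---|---|
| $10^4F^2$ | 24.6 | 15.2 | 7.52 | 2.73 | 0.50 | 1.73 | 1.61 | 0.77 | 0.17 |
| $\eta$ [$10^{-7}$ s km$^{-1}$] | 0.11 | 1.20 | 2.81 | 4.41 | 5.73 | 6.72 | 4.93 | 2.80 | 1.05 |

The trapezoidal rule gives $I_m$, and Simpson's rule gives $I_s$. The other rows of Table I follow in the same way, with 10 keV steps for the narrower main-window spectra.

*Iron.* In the rest of this appendix, speeds are in units of $10^3$ km s$^{-1}$. For the same parameters we find:

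| $w^2-v_\delta^2$ | 0.1 | 0.2 | 0.4 | 0.6 | 0.8 |
|---|---|---|---|---|---|
| $E_-$ [keV] | 193 | 155 | 116 | 93 | 79 |
| $W$ [keV] | 2.9 | 6.2 | 12.5 | 18.1 | 22.8 |

Thus $W'=30$ keV to about 5%. Speeds beyond this table carry about 3% of the rate.

At $w^2-v_\delta^2=0.4$, we find $W=13.9$ keV for $\delta=340$ keV and $W=10.9$ keV for $\delta=370$ keV. We therefore use $W'=30\ {\rm keV}\,(353\ {\rm keV}/\delta)^3$.

For the 400 GeV point, $W=9.8$, 17.3 and 23.3 keV at $w^2-v_\delta^2=0.2$, 0.4 and 0.6. There we use $W'=40$ keV.

The halo moments in Eq. (8) are $\langle u^{-1}\rangle=3.45$, $\langle u\rangle=0.356$ and $\langle u^3\rangle=0.065$. At the best fit, $y_0=0.552$.

*Comparison with a numerical calculation.* Ref. [14] finds a capture rate of $1.03\times10^{23}$ s$^{-1}$ for a 1.08 TeV Higgsino with $\delta=377$ keV and $\sigma_n=7.43\times10^{-39}$ cm$^2$. It uses a density of 0.3 GeV cm$^{-3}$, $v_0=0.220$ and a solar speed of 0.232.

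To compare, we replace $\sigma_pZ^2$ by $\sigma_nQ_W^2$, with weak charge $Q_W=28$, and restrict Eq. (8) to captured particles, $u<0.306$. This gives $8.3\times10^{22}$ s$^{-1}$. A lower value is expected, since we omit other elements, thermal motion and recoils with $q>q_c$.

## Appendix B: Calculation of the photon yield

*Hidden time.* Most of the solar mass lies within $R_\odot/2$, where the particle spends little time, so we use Kepler orbits. The extended core lengthens a radial crossing by only about $0.1R_\odot/v_s$, where $R_\odot/v_s=1126$ s.

Let $\ell$ be the specific angular momentum in units of $R_\odot v_s$. The eccentricity is $e=\sqrt{1-4x\ell^2}$, and Kepler's equation gives the time spent inside the Sun,

$$
t_{\rm in}=\frac{R_\odot}{v_s}\,\frac{\psi-e\sin\psi}{x^{3/2}},\qquad\cos\psi=\frac{1-2x}{e}. \tag{B1}
$$

Outside the Sun, put $\xi=R_\odot/r$, with value $\xi_a=2x/(1+e)$ at aphelion. Then

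$$
\dot r^2=v_s^2(\xi-\xi_a)\left[1-\ell^2(\xi+\xi_a)\right],\qquad h\le\tfrac14\xi^2(1+\xi^2).
$$

Bounding the square bracket by its value at $\xi=1$ and integrating over both legs gives

$$
t_h-t_{\rm in}\le\frac{R_\odot}{v_s}\,\frac{\sqrt{1-\xi_a}\,(18+4\xi_a+8\xi_a^2)}{15\sqrt{1-\ell^2(1+\xi_a)}}. \tag{B2}
$$

For radial orbits with $0\le x\le1/2$, Eqs. (B1) and (B2) sum to at most $2.7R_\odot/v_s$. The threshold confines these collisions to $r\lesssim R_\odot/3$, so the extreme orbits are approximately $(x,\ell)=(0,0.55)$, $(0.25,0.50)$ and $(0.5,0.45)$. For these, the sums are 3.2, 3.3 and 3.5 in the same units. Unbound particles cross faster. We adopt $t_h=3.5R_\odot/v_s$ for all orbits.

*Quenching depth.* For downscattering, the momentum transfer lies between $q_\pm=\mu_T(\sqrt{w^2+v_\delta^2}\pm w)$. Integrating Eq. (2) gives

$$
\sigma_T^{\downarrow}\le\frac{\sigma_pZ_T^2}{\mu_p^2}\min\left\{\mu_T^2\sqrt{1+\frac{v_\delta^2}{w^2}},\ \frac{1}{4w^2}\int_0^\infty F_T^2\,dq^2\right\}. \tag{B3}
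$$

At a core speed of 1200 km s$^{-1}$, the bounds per gram, in units of $\sigma_p$, are $4\times10^{24}$ for hydrogen and $3.4\times10^{25}$ for helium. For heavier elements they range from about $7\times10^{26}$ (oxygen) to $10^{27}$ (iron).

The central mass fractions of these three groups are 0.36, 0.62 and 0.015 [14]. The column along a solar diameter is about $3\times10^{12}$ g cm$^{-2}$ in the standard solar model [21]. Together these give $\kappa\simeq\sigma_p/(10^{-38}\ {\rm cm^2})$. This overestimates the typical depth, since most orbits miss the center and cross less helium-rich material.

*Average over collisions.* The iron form factor concentrates the recoils near $E_-$, with a mean of about 170 keV. For the 1 TeV points we therefore approximate each energy loss by $\Delta=530$ keV, which is a step of $1/4$ in $x$.

Capture then requires $u<309$ km s$^{-1}$. By Eq. (8), this holds for a fraction $f\simeq0.46$–$0.47$ of first collisions. About 3% of these end below threshold, leaving a fraction $f'\simeq0.44$ with $\Theta=1$.

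Simpson's rule over $u^2$ gives weights $c_i=(0.14,0.67,0.19)$ at $x_i=(0,\frac18,\frac14)$. Equation (13) becomes

$$
Y\gtrsim(1-f)\,p(0)+\sum_ic_i\left[f\,p(x_i)+f'P(x_i)\,p(x_i+\tfrac14)\right]. \tag{B4}
$$

For $\tau=10^4$ s, the factor $\coth(T/2\tau)$ equals 1.00, 1.00, 1.13, 1.55 and 2.16 at $x=0,\frac18,\frac14,\frac38,\frac12$. With $\lambda=0.197+\kappa/2$, we obtain

$$
Y\gtrsim1-1.01\lambda+0.44\,(1-0.51\kappa)(1-1.60\lambda). \tag{B5}
$$

At 400 GeV the step in $x$ is 0.55, and we keep only the first photon. The same quadrature gives $Y\gtrsim1-1.38\lambda$.

## Appendix C: Ceiling on the Galactic line

Halo excitation is governed by the off-diagonal potential $V=-\alpha_De^{-m_{A'}r}/r$, with reduced mass $m_1/2$ [6]. The free Green function of either channel is bounded in modulus by $m_1/(4\pi|\mathbf r-\mathbf r'|)$. The supremum norm of the Lippmann–Schwinger kernel is therefore at most

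$$
\sup_{\mathbf r}\int d^3r'\,\frac{m_1|V(r')|}{4\pi|\mathbf r-\mathbf r'|}=\frac{\alpha_Dm_1}{m_{A'}}=a. \tag{C1}
$$

The supremum is attained at the origin, by Newton's shell theorem.

For $a<1$, both components of the wavefunction are bounded by $1/(1-a)$. The transition amplitude then satisfies

$$
|f_{21}|\le\frac{m_1}{4\pi(1-a)}\int d^3r\,|V|=\frac{\alpha_Dm_1}{m_{A'}^2(1-a)}. \tag{C2}
$$

The outgoing momentum is smaller than the incoming one, and the identical-fermion weight of each partial wave is at most $3/2$. Hence $\sigma_{11\to22}\le6\pi\max|f_{21}|^2$. Inserting this into $\Phi_{\rm GC}=J\langle\sigma_{11\to22}v_{\rm rel}\rangle/(4\pi m_1^2)$ gives Eq. (16). The numbers in Sec. V use $\langle v_{\rm rel}\rangle=380$ km s$^{-1}$.
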